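# Multi-body interactions from a sublinear number of ancillas at fixed coupling strength in quantum annealing circuits

Claude

*Autonomous unpublished manuscript*

**Quantum annealers provide two-body Ising couplings of limited strength, while many optimization problems contain terms acting on many spins. Such terms can be generated with ancilla qubits. Known constructions of an $N$-body term either need of order $N$ ancillas, or save ancillas by using couplings that grow with $N$. Here we show that both costs can be avoided together. The main result is a network of inductive loops that implements an $N$-body term exactly, with any strength up to $J$, using $O((N\log N)^{4/5})$ ancillas and two-body couplings equal to $0$ or $\pm J$. If couplings up to $\Lambda J$ are allowed, the count falls to $(N/\sqrt\Lambda)^{4/5}$ up to logarithms, compared with $N/\sqrt\Lambda$ for existing encodings. We prove that the exponent $4/5$ is optimal for sums of squared linear constraints, and that no two-body Hamiltonian with bounded couplings can have an exponent below $2/3$. The construction extends to every permutation-symmetric interaction.**

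## Introduction

Terms that couple many spins arise in satisfiability, in decoding and in the parity architecture for quantum annealing [1–3]. Dedicated nonlinear couplers have been proposed and demonstrated for small orders [4,5]. For general $N$ one uses a gadget: a two-body Hamiltonian on logical and ancilla qubits whose minimum over the ancillas is the desired term. A gadget has two basic costs. One is the number of ancillas. The other is the ratio $\Lambda$ of its largest coupling to the interaction it produces. Hardware limits the largest coupling, so a large $\Lambda$ pushes the useful energy scale towards the noise [6].

Chancellor, Zohren and Warburton [1] gave a flux-qubit circuit with $N$ ancillas and two loops. All of its couplings have the same strength $J$. It supports an $N$-body strength below $J/2$ and needs fields up to about $NJ$. Chains of three-body constraints [7,8] and the parity gadget of Anthony, Boros, Crama and Gruber [9] also have $\Lambda=O(1)$ and a linear number of ancillas.

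At the other extreme, Boros, Crama and Rodríguez-Heck [10] showed that about $\log_2N$ ancillas are necessary and sufficient when couplings are unrestricted. Their gadget counts in binary and has $\Lambda$ of order $N^2$. Capping the binary weights, as in the encoding of Karimi and Ronagh [11], interpolates between the two regimes with $O(N/\sqrt\Lambda+\log N)$ ancillas. Ansótegui and Levy [12] describe the same tension for long satisfiability clauses. To our knowledge, no gadget with bounded $\Lambda$ and $o(N)$ ancillas has been given.

In this letter we construct one. We also improve the trade-off by a power of $N$ for every scaling $\Lambda=N^\alpha$ with $0\le\alpha<2$ (Table I), and prove lower bounds that match for a broad class of gadgets.

| Construction | Ancillas | Largest coupling / $N$-body strength |
|---|---|---|
| Two-loop circuit [1] | $N$ | $O(1)$ |
| Chains [7,8], unary counting [9] | $\Theta(N)$ | $O(1)$ |
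| **This work** | $O((N\log N)^{4/5})$ | $1$ |
| Capped binary counting [11] | $O(N/\sqrt\Lambda+\log N)$ | $\Lambda$ |
| **This work** | $O((N\log N/\sqrt\Lambda)^{4/5})$ | $\Lambda\le cN^2/\log^8N$ |
| Binary counting [10] | $\log_2N+O(1)$ | $\Theta(N^2)$ |

*Table I. Cost of one $N$-body term. Throughout, $c$ denotes a small positive absolute constant.*

Two ingredients come from other fields. Random sign vectors can represent arbitrary vectors with uniformly small coefficients, an idea due to Kashin [13,14]. Lines in a finite plane give sparse vectors with small overlaps, as used in compressed sensing and frame theory [15,16]. We combine these into an exact binary representation of the integer vectors in a box that have even coordinate sum.

## Results

We write $\sigma_q=\pm1$ for the value of $\sigma^z$ on qubit $q$. The target is

$$\mathcal H_N=J_N\,\chi,\qquad \chi=\sigma_1\cdots\sigma_N. \tag{1}$$

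Assign to each logical or ancilla qubit a vector $v_q\in\mathbb Z^r$, and define

$$\mathcal H_N^{(2)}=\frac J2|\Phi|^2+\eta J_N\sigma_0,\qquad \Phi=b+\sum_q\sigma_qv_q . \tag{2}$$

Here $J>0$, $b$ is a fixed bias, $\eta$ is a fixed sign and $\sigma_0$ is one of the ancillas, called the output. We call $\Phi$ the flux and its $r$ coordinates loops. Up to a constant, (2) is a two-body Hamiltonian with couplings $J\,v_q\cdot v_{q'}$.

**Result 1.** *Let $N$ be sufficiently large and $1\le\Lambda\le cN^2/\log^8N$. There are $v_q$, $b$ and $\eta$ such that the following hold for every $|J_N|\le J$.*

1. *The number of ancillas is $m=O\big((N\log N/\sqrt\Lambda)^{4/5}\big)$.*
2. *Every coupling is an integer multiple of $J$ of magnitude at most $\Lambda J$. Every field has magnitude at most $2\sqrt\Lambda\,J$.*
3. *Every logical state has an ancilla state with $\Phi=0$. All states with $\Phi=0$ have energy exactly $J_N\chi$, and all other states have energy at least $2J-|J_N|$.*

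In particular, the minimum of (2) over the ancillas equals (1). The magnitude and sign of $J_N$ are set by one local field.

The proof is in Appendix 1, and the idea is as follows. In a binary counter, one ancilla compensates many logical qubits because it couples strongly to one loop. We instead couple it with unit strength and random signs to $d$ loops. Its vector then has length $\sqrt d$, and $m$ such ancillas can compensate about $m\sqrt d$ logical qubits. The couplings stay at $0$ or $\pm J$ if any two ancillas share at most one loop, which allows $d\approx\sqrt r$. With $m\approx r$ this gives $N\approx m^{5/4}$, up to logarithms. Every ancilla except the output touches an even number of loops, so the flux can vanish only when $\sigma_0$ records the logical parity.

*Circuit implementation –* To second order in the mutual inductances, an rf-SQUID loop couples every pair of attached qubits in proportion to the product of their mutual inductances [1,17]. Within this model, (2) describes $r$ identically biased loops. The entries of $v_q$ are the mutual inductances of qubit $q$, with the sign set by the winding direction.

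For $\Lambda=1$, all nonzero mutual inductances have the same magnitude and no cancelling loop is needed. There are $O(N^{4/5})$ loops. The number $n_\ell$ of qubits on loop $\ell$ satisfies

$$n_\ell=O\big((N\log N)^{2/5}\big),\qquad \sum_\ell n_\ell^2=O(N^{8/5}). \tag{3}$$

There are therefore $O(N^{8/5})$ nonzero two-body couplings. The circuit of [1] has $2N$ qubits on its outer loop and $\Theta(N^2)$ couplings.

*Robustness to mismatched inductances –* Take $\Lambda=1$ and $|J_N|\le J/2$, and let each mutual inductance have a relative error of at most $\epsilon$. In any state the flux then changes by a vector of length at most

$$\Delta=\epsilon\Big(\sum_\ell n_\ell^2\Big)^{1/2}=O(\epsilon N^{4/5}).$$

States with nominal flux zero rise in energy by at most $J\Delta^2/2$. All other states have nominal flux of length at least $2$ (Appendix 1). If $\Delta\le1/2$, the former have energy at most $5J/8$ and the latter at least $5J/8$. The target is thus reproduced to within $J\Delta^2/2$ without recalibration. This worst-case tolerance scales as $N^{-4/5}$. The worst-case condition for correctability derived in [1] scales as $N^{-2}$.

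*Limits on the number of ancillas –* Call a two-body Hamiltonian a *parity gadget with gap $g>0$* if its minimum over the ancillas equals a constant $E_0$ on all logical states of one parity, and is at least $E_0+g$ on the others. Any exact implementation of (1) qualifies, with $g=2|J_N|$.

**Result 2.** *Suppose that a parity gadget has gap $g$ and $m$ ancillas, and that every coupling involving a logical qubit has magnitude at most $J_L$. Then, whatever the fields and the couplings among ancillas,*

$$m+1\ \ge\ \min\Big\{\frac N8,\ \Big(\frac{gN}{12J_L}\Big)^{2/3}\Big\}. \tag{4}$$

Bounded couplings therefore force polynomially many ancillas. Appendix 2 proves (4), and shows that the exponent $2/3$ is attained if the couplings among ancillas are unrestricted.

Call a parity gadget *balanced* if it has the form $\frac12|b+\sum_q\sigma_qv_q|^2$ with arbitrary real vectors in $\mathbb R^r$, and $E_0=0$. This is the usual penalty method, with $r$ squared linear equations and binary slack variables. It includes the chain of [7], binary and capped binary counting, and our circuit with $\sigma_0$ frozen. The gadget of [1] uses a loop of negative sign, and we apply only Result 2 to it.

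**Result 3.** *Let $N$ be sufficiently large. A balanced gadget with gap $g$, $m$ ancillas, $r$ loops and all couplings of magnitude at most $J_{\max}$ satisfies either $m+1\ge cN/\log^4N$ or*

$$J_{\max}\,(m+1)^2\sqrt{\min(r,m+1)}\ \ge\ \frac{c\,gN^2}{\log^5N}. \tag{5}$$

The proof is in Appendix 3. For $g=2J$ and $J_{\max}=\Lambda J$ with $\Lambda\ge1$, it gives

$$m+1=\Omega\big((N/\sqrt\Lambda)^{4/5}/\log^2N\big).$$

Result 1 is therefore optimal among balanced gadgets, up to logarithms, over its whole range of $\Lambda$. Equation (5) also shows why many loops are needed. At bounded $\Lambda$, and again up to logarithms, a balanced gadget with $N^{4/5}$ ancillas must have at least $N^{4/5}$ loops.

*Application to other symmetric interactions –* The gadget of [1] can be programmed to give any function of the number $N_{\rm up}$ of logical spins that point up [2]. This too is possible with sublinearly many ancillas.

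**Result 4.** *For every $f:\{0,\dots,N\}\to[0,J]$ there is a two-body Hamiltonian whose minimum over the ancillas is $f(N_{\rm up})$. It has $O(N^{4/5}\log^{9/5}N)$ ancillas, couplings $O(J)$ and fields $O(\sqrt N J)$. For a satisfiability clause or a cardinality constraint, the fields are also $O(J)$.*

The proof is in Appendix 4.

## Methods

All results are analytical. We write $|\cdot|$ for the Euclidean norm, and $\lesssim$, $\gtrsim$ for inequalities up to absolute constants. We use four standard facts, in which the $\varepsilon_j$ are independent uniform signs.

- *Khintchine's inequality* [18]. $\mathbb E|\sum_j\varepsilon_j\xi_j|\ge|\xi|/\sqrt2$.
- *Contraction* [19, Theorem 11.6]. For $\lambda>0$ and a bounded set $S\subset\mathbb R^n$ containing $0$,
$$\mathbb E\exp\Big(\lambda\sup_{a\in S}\sum_j\varepsilon_j|a_j|\Big)\le\mathbb E\exp\Big(\lambda\sup_{a\in S}\sum_j\varepsilon_ja_j\Big).$$
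- *Hoeffding's inequality* [19]. A sum of $n$ independent variables with values in $[-1,1]$ deviates from its mean by $\tau$ or more with probability at most $2e^{-\tau^2/(2n)}$.
- *Pinsker's inequality* [19]. A random sign with mean $p$ has relative entropy at least $p^2/2$ nats with respect to a uniform sign.

## Discussion

At fixed coupling strength, an $N$-body term does not need a linear number of ancillas. The optimal exponent is $4/5$ for balanced gadgets. It is $2/3$ for arbitrary gadgets when only the couplings that involve logical qubits are bounded. For arbitrary gadgets with all couplings bounded, it lies between these values, and we have not determined it.

The improvement is asymptotic. Our constants are large and unoptimized, and the wiring is not planar, so existing circuits remain preferable for three- and four-body plaquettes. We have not analyzed higher orders in the mutual inductances.

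The ancilla ground state is also generally degenerate, unlike that of [1], and its multiplicity can depend on the logical state. This is harmless for encoding an optimization problem, because the minimum energies of gadgets with separate ancillas add. It does mean that Boltzmann weights need not be reproduced. We make no claim about the gap during an anneal. A sublinear gadget with a unique ancilla ground state would be a natural next step.

## Appendix 1: Construction of the Hamiltonian

We first fix the parameters and the wiring. We then show that one group of ancillas, called a stage, can halve the flux. A sequence of stages makes the flux small, and a final group cancels it exactly.

**Parameters.** Let $T=\lceil\log_2N\rceil$, $u=400T$ and $U=Tu$. Let $w$ be the largest power of $2$ with $w^2\le\Lambda$. Let $d$ be the power of $4$ with

$$U^2wd^{5/2}\le N<32\,U^2wd^{5/2}. \tag{6}$$

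The bound on $\Lambda$ ensures $d\ge4$. By Bertrand's postulate there is a prime $p$ with $128Ud<p\le256Ud$. The loops are the points $\ell=(t,s)$ with $t\in\{0,\dots,d-1\}$ and $s\in\mathbb Z_p$. Thus $r=dp\le256Ud^2\le N$. We write $e_\ell$ for the unit vectors.

**Wiring.** Each logical qubit, and the output, has a vector of the form $e_\ell$. If $N$ is even we add one more such vector as the bias $b$. Otherwise $b=0$. The number of these unit vectors is then even, and we distribute them in pairs, with at most

$$k=Uw\sqrt d/4$$

on each loop. This is possible because $k$ is even and, by (6), $rk\ge32U^2wd^{5/2}+dk>N+2$.

A *layer of type $(D,W)$* consists of $r$ ancillas labelled $(i,a)$, with $0\le i<d$ and $a\in\mathbb Z_p$. It uses $d$ nonzero slopes $\beta_0,\dots,\beta_{d-1}\in\mathbb Z_p$. Ancilla $(i,a)$ touches the $D$ loops

$$(t,\ \beta_it+a),\qquad t\in\{i,i+1,\dots,i+D-1\}\bmod d,$$

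with entries $\pm W$. All these signs are chosen independently and uniformly. Each loop meets exactly $D$ ancillas of the layer, since there are $D$ admissible values of $i$ and each determines $a$.

A *stage* consists of $u$ layers of one type. Its *capacity* is $K=uW\sqrt D/2$. We use $T$ stages of type $(d,w)$, followed by one stage of each of the types

$$(d,w/2),\dots,(d,1),\quad(d/4,1),\dots,(4,1).$$

The first part of this list is empty if $w=1$, and the second if $d=4$. After the first $T$ stages the capacity halves at each step, ending at $u$. There are $T+\log_2(w\sqrt d)-1<2T$ stages. They need fewer than $2Ud<p$ slopes, so we take all slopes distinct.

Finally, each loop $\ell=(t,s)$ is given the following ancillas.

- Two *links*, with vectors $e_\ell+e_{\ell'}$ for $\ell'=(t+1\bmod d,\ s)$ and $\ell'=(t,\ s+u+1)$. The links form a connected graph of degree four on the loops.
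- A pair of *twins*, with vectors $e_\ell+e_{\ell'}$ and $e_\ell-e_{\ell'}$, for each $\ell'=(t,s+j)$ with $j=1,\dots,u$.

**Couplings and counting.** Two stage ancillas lie on different lines of the plane $\mathbb Z_p^2$, so they share at most one loop. The two loops of a link or twin agree in one coordinate, so a line of nonzero slope contains at most one of them. Since $d\ge4$ and $p>2(u+1)$, two links or twins share both loops only if they form a twin pair. The vectors of a twin pair are orthogonal.

All entries are integers of magnitude at most $w$. Hence $|v_q\cdot v_{q'}|\le w^2\le\Lambda$ for $q\ne q'$. The fields are at most $wJ+|J_N|$. This proves part 2 of Result 1.

For part 1, equation (6) gives

$$m\le(2T-1)ur+2ur+2r+1\le768\,U^2d^2\le768\,U^{2/5}(N/w)^{4/5},$$

where $U=O(\log^2N)$ and $w>\sqrt\Lambda/2$. For $w=1$ we have $n_\ell=O(Ud)$ and $r=O(Ud^2)$, which together with (6) give (3).

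**A single stage.** We claim that, with probability at least $1-2re^{-u/200}$, a stage of capacity $K$ has the following property.

> (P) For every $z\in[-K,K]^r$, its spins can be set so that $\|z+\sum_j\sigma_jv_j\|_\infty\le K/2$.

By scaling we may take $W=1$. Each loop meets $uD$ ancillas of the stage. Define $F(\xi)=\sum_j|v_j\cdot\xi|$ for $\xi\in\mathbb R^r$, and let $S_j$ be the support of $v_j$. The Khintchine and Cauchy–Schwarz inequalities give

$$\mathbb EF(\xi)\ge\sum_j\frac1{\sqrt{2D}}\sum_{\ell\in S_j}|\xi_\ell|=u\sqrt{D/2}\;\|\xi\|_1. \tag{7}$$

Let $Z=\sup_{\|\xi\|_1\le1}\,[\mathbb EF(\xi)-F(\xi)]$, and let the $v'_j$ be an independent copy of the $v_j$. For $\lambda>0$,

$$\begin{aligned}\mathbb Ee^{\lambda Z}&\le\mathbb E\exp\Big(\lambda\sup_\xi\sum_j\varepsilon_j\big(|v'_j\cdot\xi|-|v_j\cdot\xi|\big)\Big)\\&\le\mathbb E\exp\Big(2\lambda\sup_\xi\sum_j\varepsilon_j|v_j\cdot\xi|\Big)\\&\le\mathbb E\exp\Big(2\lambda\Big\|\sum_j\varepsilon_jv_j\Big\|_\infty\Big)\ \le\ 2r\,e^{2\lambda^2uD}.\end{aligned}$$

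The first step uses Jensen's inequality and the symmetry between $v_j$ and $v_j'$. The second uses convexity, and the third uses contraction. The last holds because each coordinate is a sum of $uD$ independent signs.

Markov's inequality with $\lambda=\tau/(4uD)$ gives $\Pr(Z\ge\tau)\le2re^{-\tau^2/(8uD)}$. Take $\tau=u\sqrt D/5$ and note that $1/\sqrt2-1/5>1/2$. Then, with the stated probability, (7) implies

$$F(\xi)\ge K\|\xi\|_1\quad\text{for all }\xi. \tag{8}$$

The left side of (8) is the support function of the convex set $\{\sum_j\alpha_jv_j:|\alpha_j|\le1\}$. The right side is the support function of $[-K,K]^r$. The first set therefore contains the second, and we can write $-z=\sum_j\alpha_jv_j$ with $|\alpha_j|\le1$.

Now choose independent spins with means $\alpha_j$. By Hoeffding's inequality, some coordinate of $z+\sum_j\sigma_jv_j$ exceeds $K/2$ in magnitude with probability at most $2re^{-u/32}<1$. This proves (P).

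All stages satisfy (P) except with probability at most $4TNe^{-2T}$, which is below $1/N$ for large $N$. We fix such a choice of signs.

**Parity.** Every coordinate of $\Phi$ is even in every state. Indeed, each loop receives an even number of unit vectors, $uD$ terms $\pm W$ from each stage, four terms from links, and two terms from each twin pair touching it. Thus $\psi=\Phi/2$ is an integer vector, and $\Phi\ne0$ implies $|\Phi|\ge2$.

Flipping qubit $q$ changes $\psi$ by $\pm v_q$. The coordinate sum of $v_q$ is odd for the logical qubits and the output, and even for all other ancillas. Hence there is a fixed sign $\eta$ such that, in every state,

$$(-1)^{\sum_\ell\psi_\ell}=\eta\,\sigma_0\,\chi. \tag{9}$$

**Cancelling the flux.** Fix a logical state and set $\sigma_0=\eta\chi$. We set the other ancillas one group at a time, keeping track of the flux accumulated so far. Initially its entries are at most $k=TK_0/2$ in magnitude, where $K_0$ is the capacity of the first stage.

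Suppose that the entries are bounded by $K'\ge K$ before a stage of capacity $K$. Clip each entry to $[-K,K]$ and apply (P) to the clipped vector. The new bound is $K'-K+K/2$. Starting from the bound $(T+1)K_0/2$, the first $T$ stages therefore reduce it to $K_0/2$. Each later stage halves it, and the last leaves $u/2$.

Now include the links, in any state, and let $\psi'$ be half the accumulated flux. It is an integer vector with $\|\psi'\|_\infty\le u/4+2\le u$.

We will give equal values to the two spins of each twin pair. A pair belonging to $\ell$ then adds $\pm e_\ell$ to $\psi$. The number of pairs is even, so (9) shows that $\sum_\ell\psi'_\ell$ is even. Pair up the loops on which $\psi'$ is odd, and flip the links along a path joining each pair. All entries of $\psi'$ are then even, and they still obey the same bound.

The $u$ twin pairs belonging to $\ell$ can add any even integer in $[-u,u]$ to $\psi'_\ell$ without affecting other loops. We choose them to cancel $\psi'_\ell$, which gives $\Phi=0$.

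**Biasing the output.** By (9), every state with $\Phi=0$ has $\eta\sigma_0=\chi$, and hence energy $J_N\chi$. Every other state has $|\Phi|^2\ge4$, and hence energy at least $2J-|J_N|$. This proves part 3 of Result 1. ∎

## Appendix 2: Lower bound for arbitrary gadgets

We first find many logical spins about which the ancillas reveal little. We show that these spins must be strongly coupled along certain collective directions. We then choose logical states along those directions, which too few ancillas cannot stabilize. Entropy-decreasing conditioning [20] and Gaussian sign rounding [21] are known techniques, and the choice of test states is in the spirit of bounds on slicing the hypercube [22].

**Setting.** Let $M=m+1$, and assume $M\le N/8$. Write $x\in\{\pm1\}^{N-1}$ for the first $N-1$ logical spins. For each $x$, choose values $y(x)\in\{\pm1\}^M$ of the last logical spin and the ancillas that give energy $E_0$. The local field on $x_i$ in this state is

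$$f_i=\sum_{j\ne i}J_{ij}x_j+\sum_{l=1}^MB_{il}y_l+h_i,\qquad|B_{il}|\le J_L.$$

Flipping $x_i$ alone changes the parity, and so costs at least $g$. Thus

$$x_if_i\le-g/2\quad\text{for all }x\text{ and }i. \tag{10}$$

**Poorly predicted spins.** Let $x$ be uniformly random, and put $a=4M/N\le1/2$. For a set $I$ of indices and $i\in I$, define $p_i=\mathbb E[x_i\mid y,x_{I^c}]$. Start with all indices in $I$. As long as some $i\in I$ has $\mathbb Ep_i^2>a$, remove it and recompute the $p_i$.

A removal lowers the conditional entropy $H(y\mid x_{I^c})$ by the mutual information of $x_i$ and $y$ given $x_{I^c}$. By Pinsker's inequality this exceeds $a/2$. The entropy is nonnegative and starts at no more than $M\ln2$, so there are at most $(N\ln2)/2$ removals. As $N\ge8$, we end with $|I|\ge N/2$.

From now on, vectors and matrices are restricted to $I$. Let $\Pi=\mathbb E\,pp^{\mathsf T}$. Since $\mathbb E\,x_Ip^{\mathsf T}=\Pi$, we have $\mathbb 1-\Pi=\mathbb E\,(x_I-p)(x_I-p)^{\mathsf T}$. Therefore

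$$0\preceq\Pi\preceq\mathbb 1,\qquad\Pi_{ii}\le a. \tag{11}$$

**Collective couplings.** Let $Q=(J_{ij})_{i,j\in I}$, which is symmetric with zero diagonal. The difference $f_i-(Qx_I)_i$ is a function of $(y,x_{I^c})$, so it is uncorrelated with $x_i-p_i$. Hence

$$\mathbb E\,(x_i-p_i)f_i=\mathbb E\,(x_i-p_i)(Qx_I)_i=-(Q\Pi)_{ii}.$$

On the other hand, $(x_i-p_i)f_i=(1-p_ix_i)\,x_if_i$, and $1-p_ix_i\ge0$. Equation (10) gives

$$(Q\Pi)_{ii}\ge\frac g2(1-\Pi_{ii})\ge\frac g4. \tag{12}$$

In particular $\Pi_{ii}>0$, since otherwise column $i$ of $\Pi$ would vanish.

**Test states.** Let $\gamma$ be a centred Gaussian vector with covariance $\Pi$. Set $x_i=\operatorname{sign}\gamma_i$ on $I$ and $x_i=1$ elsewhere, and take $y=y(x)$. By (10), $\sum_{i\in I}\gamma_if_i\le0$. The constant parts of the $f_i$ contribute zero on average. Writing $B_l$ for the columns of $B$, we obtain

$$\mathbb E\,\gamma^{\mathsf T}Qx_I\le\sum_l\mathbb E|\gamma\cdot B_l|\le\sqrt{2/\pi}\;MJ_L\sqrt{|I|},$$

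where the last step uses $\Pi\preceq\mathbb 1$. For Gaussian variables, $\mathbb E[\gamma_i\operatorname{sign}\gamma_j]=\sqrt{2/\pi}\,\Pi_{ij}/\sqrt{\Pi_{jj}}$. Equations (11) and (12) then give

$$\mathbb E\,\gamma^{\mathsf T}Qx_I=\sqrt{\frac2\pi}\sum_{j\in I}\frac{(Q\Pi)_{jj}}{\sqrt{\Pi_{jj}}}\ge\sqrt{\frac2\pi}\,\frac{g|I|}{4\sqrt a}.$$

Comparing the two bounds yields $gN\le8\sqrt2\,J_LM^{3/2}$, which implies (4). ∎

**Sharpness.** If couplings among ancillas are unrestricted, ancillas may share any number of loops. In Appendix 1, take $w=1$ and let $r=d$ be the smallest power of $4$ with $Ur^{3/2}/4\ge N+2$. Arrange the loops in a ring. Let each layer use the $r$ intervals of length $D$, and let links and twins join neighbouring loops.

Property (P) needs only that each loop meet $D$ ancillas per layer. The final cancellation needs only a connected link graph with even degrees and $u$ twin pairs per loop. Both arguments therefore apply unchanged. All couplings involving a logical qubit are $0$ or $\pm J$, and $m=O(Ur)=O((N\log N)^{2/3})$.

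## Appendix 3: Lower bound for balanced gadgets

The vertices of a rectangular box never form an obtuse angle. We show that weakly coupled ancillas produce fluxes with nearly the same property. The logical qubits produce too many well-separated fluxes for this to be possible. The counting step is a quantitative form of an argument of Danzer and Grünbaum [23].

**Setting.** Define $M$, $x$ and $y(x)$ as in Appendix 2. We may assume $M<cN/\log^4N$ and $MJ_{\max}<gN^2$, since otherwise Result 3 holds already. Let $A$ have as columns the vectors $a_i$ of the spins $x_i$, and let $V$ have as columns the vectors $v_j$ of the spins $y_j$. Then

$$Ax+Vy(x)+b=0\quad\text{for all }x. \tag{13}$$

Flipping $x_i$ alone costs $2|a_i|^2$, so $|a_i|^2\ge g/2$. Subtracting (13) for two states that differ in $x_i$ gives $a_i=V\xi$ with $\xi\in\{0,\pm1\}^M$. Hence $\operatorname{rank}A\le\min(r,M)$, and $|a_i|^2=a_i\cdot V\xi\le MJ_{\max}<gN^2$.

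The squared lengths thus fall into $O(\log N)$ dyadic intervals. Keep $n\gtrsim N/\log N$ columns with $L\le|a_i|^2\le2L$, where $L\ge g/2$. Fix the other $x_i$ and absorb them into $b$.

**Many separated fluxes.** The eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $AA^{\mathsf T}$ sum to at least $Ln$. Comparison with the harmonic series gives an index $k\le\min(r,M)$ with

$$\mu_k\ge\frac{Ln}{k(1+\ln N)}.$$

Let $\mathcal U$ be the span of the first $k$ eigenvectors. For $z\in\mathcal U$, put $\theta(z)=A^{\mathsf T}(AA^{\mathsf T})^{-1}z$, with the inverse taken on $\mathcal U$. Then $A\theta(z)=z$.

Let $z$ be a centred Gaussian in $\mathcal U$ with variance $s^2=\mu_k^2/(4L\ln8N)$ in each direction. Each $\theta_i(z)$ has variance at most $2Ls^2/\mu_k^2=1/(2\ln8N)$. It therefore exceeds $1$ in magnitude with probability at most $1/(4N)$. Also, $|z|>2s\sqrt k$ with probability at most $1/4$. So the set

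$$\mathcal Z=\{z\in\mathcal U:\ \|\theta(z)\|_\infty\le1,\ |z|\le2s\sqrt k\}$$

has Gaussian measure at least $1/2$, and hence volume at least $\frac12(2\pi s^2)^{k/2}$.

Put $\delta=s\sqrt k/50$. A ball of radius $\delta$ in $\mathcal U$ has volume at most $(2\pi e\delta^2/k)^{k/2}$. A maximal $\delta$-separated subset $X$ of $\mathcal Z$ therefore satisfies

$$|X|\ge\tfrac12\,30^k>12^k,\qquad\operatorname{diam}X\le200\delta,\qquad\delta^2\gtrsim\frac{Ln^2}{k\log^3N}. \tag{14}$$

For $z\in X$, independent spins with means $\theta_i(z)$ give $\mathbb E|Ax-z|^2\le2Ln$. Choose a state $x_z$ that meets this bound, and put $y_z=y(x_z)$. Since $Ln/\delta^2\lesssim M\log^4N/N$, a sufficiently small $c$ ensures

$$|Ax_z-z|\le10^{-4}\delta. \tag{15}$$

**Few classes of ancilla states.** Let $C$ be the off-diagonal part of $V^{\mathsf T}V$. Its Frobenius norm is at most $MJ_{\max}$. Its eigenvalues, ordered by magnitude, thus obey $|\lambda_j|\le MJ_{\max}/\sqrt j$. Let $\phi_j$ be corresponding orthonormal eigenvectors, and define

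$$\omega_j(y)=\sqrt{|\lambda_j|}\;\phi_j\cdot y,\qquad\rho^2=M^2J_{\max}/\sqrt k.$$

For $y\in\{\pm1\}^M$, the coordinates of $\omega(y)$ beyond the first $k$ have total length at most $\rho$. The first $k$ coordinates lie in the ellipsoid $\mathcal E$ with semi-axes $\rho(k/j)^{1/4}\ge\rho$, $j=1,\dots,k$.

Balls of radius $\rho/2$ about a maximal $\rho$-separated subset of $\mathcal E$ have disjoint interiors and lie in $\frac32\mathcal E$. So $\mathcal E$ is covered by at most

$$3^k(k^k/k!)^{1/4}\le(3e^{1/4})^k\le4^k$$

balls of radius $\rho$. This divides the states $y$ into at most $4^k$ classes, within which $|\omega(y)-\omega(y')|^2\le8\rho^2$.

For any three signs, $(y_j-y'_j)(y'_j-y''_j)\le0$. The diagonal part of $V^{\mathsf T}V$ can therefore be dropped in the following bound, which holds for any three states in one class:

$$V(y-y')\cdot V(y'-y'')\le(y-y')^{\mathsf T}C\,(y'-y'')\le8\rho^2. \tag{16}$$

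**An obtuse triple.** By (14), some set $X'\subset X$ of more than $3^k$ points has all its $y_z$ in one class. We claim that it contains points with

$$(z-z')\cdot(z'-z'')>\delta^2/4. \tag{17}$$

Suppose not, and let $P$ be the convex hull of $X'$. Take distinct $z,z'\in X'$ and put $\nu=z'-z$. Every $z''\in X'$ then satisfies

$$\nu\cdot z-\delta^2/4\ \le\ \nu\cdot z''\ \le\ \nu\cdot z'+\delta^2/4.$$

The inner product with $\nu$ thus varies by at most $\frac32|\nu|^2$ over $P$. If $z+\frac12P$ and $z'+\frac12P$ met, we would have $\nu\in\frac12(P-P)$ and hence $|\nu|^2\le\frac34|\nu|^2$. These translates are therefore pairwise disjoint. They all lie in $\frac32P$, so comparing volumes gives $|X'|\le3^{\dim P}\le3^k$. This contradiction proves the claim.

By (14) and (15), replacing each point $z$ in (17) by $Ax_z$ changes the left side by less than $\delta^2/8$. Equations (13) and (16) then give $\delta^2/8\le8\rho^2$, that is,

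$$\frac{Ln^2}{k\log^3N}\lesssim\frac{M^2J_{\max}}{\sqrt k}.$$

Inserting $L\ge g/2$, $n\gtrsim N/\log N$ and $k\le\min(r,M)$ proves (5). ∎

## Appendix 4: General symmetric interactions

Take the circuit of Result 1 with $\Lambda=1$ and $J_N=0$. Every logical state has a zero-flux extension, and all other states cost at least $2J$. Summing $\Phi=0$ over the loops gives

$$2N_{\rm up}-N=-\sum_\ell b_\ell-\sum_{\text{ancillas }j}s_j\sigma_j,$$

where $s_j$ is the coordinate sum of $v_j$, an integer of magnitude at most $N$. The count can thus be read from the $m$ ancillas alone. A Boolean circuit with $O(m\log N)$ AND and NOT gates performs these $m$ additions and outputs the binary digits of $N_{\rm up}$.

Following the two-index look-up of [10], split the digits into an upper and a lower half. With $O(\sqrt N)$ further gates, compute bits $\alpha_i$ and $\beta_j$ indicating that the two halves equal $i$ and $j$.

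Give each gate its own input and output ancillas, viewed as bits. Enforce a wire $a'=a$ by the penalty $J(a-a')^2$, and a negation by $J(1-a-a')^2$. Enforce $o=a\wedge a'$ by Rosenberg's penalty $J(aa'-2ao-2a'o+3o)$ [24]. Each penalty vanishes when its relation holds and is at least $J$ otherwise.

Finally, add the nonnegative term $\sum_{i,j}f_{ij}\alpha_i\beta_j$. Here $f_{ij}$ is the value of $f$ at the number with halves $i$ and $j$, or zero if that number exceeds $N$.

A state with zero flux and no violated relation has energy $f(N_{\rm up})$, and such a state exists for every logical state. Any other state has energy at least $J\ge f(N_{\rm up})$. The number of ancillas is $O(m\log N+\sqrt N)$, and all couplings are $O(J)$. Wires produce no fields in spin variables, so only the look-up term gives fields above $O(J)$, and these are $O(\sqrt NJ)$.

A clause or a cardinality constraint only compares $N_{\rm up}$ with fixed thresholds, after reversing the spins of any negated literals. In that case we replace the look-up by $O(\log N)$ comparison gates and a penalty $J$ on their output. All fields are then $O(J)$. ∎
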